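# When can the likelihood of a random-intercept model have more than one maximum?

Claude

*Autonomous unpublished manuscript*

**Abstract**

With equal cluster sizes, the likelihood of the one-way random-effects model has a single maximum. With unequal sizes it can have several, but it has not been known which designs allow this or how many maxima are possible. We answer both questions for maximum likelihood (ML) and restricted maximum likelihood (REML). First, for mixed models with two variance components and residual degrees of freedom, we give a necessary and sufficient condition on the design for the likelihood to be unimodal for every dataset. With cluster-level covariates this is a single inequality involving a size-weighted mean cluster size. Second, we find the exact maximum number of modes over all designs with $n_{\max}/(n_{\min}-1)\le R$. It increases by one as $R$ passes each of $2,\ 3+\sqrt3,\ 5+\sqrt{15},\dots$, the reciprocals of the smallest zeros of the shifted Legendre polynomials, and is asymptotic to $1.202\ldots\times\sqrt R$. Third, with $M$ clusters and a common mean, the maximum number of modes is $M$ for ML and $M-1$ for REML. The Legendre thresholds also govern random-effects meta-analysis.

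# 1. Introduction

Clustered continuous outcomes are commonly analysed with a linear random-intercept model, fitted by ML or REML [1, 2]. Software usually finds a local maximum. If there are several, then the reported intracluster correlation, regression coefficients and standard errors can all depend on the starting value.

The existence of the estimates is well understood [3, 4], but the shape of the likelihood is not. Multiple maxima have been rare in simulations of the one-way model [5, 6], yet they do occur there [6] and in other models with two variance components [7, 8]. Henn and Hodges [8] examined the phenomenon for restricted likelihoods and drew attention to how little is known about it. Liu and Hodges [9] studied bimodality systematically in the balanced model, where it arises only after a prior is added.

The closest general results are algebraic. Gross, Drton and Petrović [6] counted the *complex* solutions of the likelihood equations of the one-way model. For $M$ clusters of distinct sizes there are $3M-3$ for ML and $2M-3$ for REML. They also gave two bimodal examples, and showed how Descartes' rule of signs can certify uniqueness for a particular dataset. Grządziel [10] obtained upper bounds of this kind for other models with two variance components. However, these counts depend only on which cluster sizes coincide, so they cannot distinguish sizes 50, 51, 52 from sizes 5, 50, 500. To our knowledge, there is no characterisation of the designs that guarantee a single maximum, and no sharp bound on the number of maxima.

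Here we (i) characterise those designs; (ii) determine the largest number of modes for a given degree of imbalance; and (iii) determine the largest number of modes for a given number of clusters. Proofs are in section 7.

# 2. Model and likelihood

## 2.1 Notation

We consider the model

$$Y\sim \mathcal N\{X\beta,\ \sigma^2(I+\gamma K)\},\qquad \sigma^2>0,\quad \gamma\ge0, \tag{1}$$

where $X$ is an $N\times p$ matrix of rank $p$ and $K$ is a known positive semidefinite matrix. Writing $\operatorname{col}$ for the column space, we assume that $\operatorname{col}(K)\not\subset\operatorname{col}(X)$ and that $\operatorname{col}(X)+\operatorname{col}(K)\ne\mathbb R^N$.

Let the columns of $B$ be an orthonormal basis of $\operatorname{col}(X)^\perp$. By these assumptions, the distinct eigenvalues of $B'KB$ are

$$0=\lambda_0<\lambda_1<\dots<\lambda_r,\qquad r\ge1.$$

For an observed vector $y$, let $q_i$ be the squared length of the projection of $B'y$ onto the eigenspace of $\lambda_i$. A *dataset* will always mean a vector $y$ with $q_0>0$. This holds with probability one, and is the condition for the ML estimate to exist [3, 4]. Every choice of $q_0>0$ and $q_1,\dots,q_r\ge0$ arises from some dataset.

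To treat ML and REML together, let $a_1,\dots,a_d$ denote, with multiplicity:

- for ML, the eigenvalues of $K$, so that $d=N$;
- for REML, the eigenvalues of $B'KB$, so that $d=N-p$.

In both cases some $a_j$ are zero and some are positive. We use four summaries of the design:

$$\delta=\frac1d\sum_j a_j,\qquad \tilde n=\frac{\sum_j a_j^2}{\sum_j a_j},\qquad U=\max_j a_j,\qquad L=\min\big(\{\lambda_1\}\cup\{a_j:a_j>0\}\big).$$

Note that $\lambda_r\le U$.

## 2.2 The profile likelihood

After maximising over $\beta$ and $\sigma^2$, the log-likelihood or restricted log-likelihood equals $d\,\ell(\gamma)/2$ plus a constant, where

$$\ell(\gamma)=-\log Q(\gamma)-\frac1d\sum_{j=1}^d\log(1+\gamma a_j),\qquad Q(\gamma)=\sum_{i=0}^r\frac{q_i}{1+\gamma\lambda_i}. \tag{2}$$

This spectral form is standard [11, 12]. It follows because the generalised least squares residual sum of squares is $y'B(I+\gamma B'KB)^{-1}B'y=Q(\gamma)$.

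A *mode* is a local maximum of $\ell$ on $[0,\infty)$, possibly at $\gamma=0$. For fixed $\gamma$, the remaining parameters have a single stationary point, which is their maximiser and is continuous in $\gamma$. Modes therefore correspond one-to-one to local maxima of the full likelihood.

The derivative $\ell'$ is rational, and $\ell(\gamma)\to-\infty$ as $\gamma\to\infty$. Hence the number of modes is one more than the number of local minima in $(0,\infty)$. In particular, $m+1$ modes require at least $2m$ distinct positive stationary points.

## 2.3 Cluster designs

A *cluster design* has $M$ clusters of sizes $n_1,\dots,n_M$, with $N=\sum_j n_j$ and $p<M<N$. Here $K=ZZ'$, where $Z$ is the matrix of cluster indicators, and the columns of $X$ are constant within clusters. Examples are the one-way model with a common mean and a parallel-arm cluster-randomised trial. The intracluster correlation is $\gamma/(1+\gamma)$, and $q_0$ is the within-cluster sum of squares.

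The positive eigenvalues of $K$ are the cluster sizes. For ML we therefore have

$$\delta=1,\qquad \tilde n=\frac{\sum_j n_j^2}{\sum_j n_j},$$

so $\tilde n$ is the mean cluster size when each individual, rather than each cluster, counts once.

The positive eigenvalues of $B'KB$ are those of $K$ compressed to $\operatorname{col}(Z)\cap\operatorname{col}(X)^\perp$. There are $M-p$ of them, and they lie in $[n_{\min},n_{\max}]$. Also $\operatorname{tr}(B'KB)\le N-p\,n_{\min}\le N-p$. For both ML and REML it follows that

$$\delta\le1\le n_{\min}\le L\le U\le n_{\max}. \tag{3}$$

If two clusters have the same size $n$ and the same covariates, the contrast between them is an eigenvector of $K$ orthogonal to $\operatorname{col}(X)$. Then $n$ is one of the $\lambda_i$.

# 3. The number of modes

All results apply to both ML and REML unless stated otherwise.

## 3.1 When is the likelihood unimodal for every dataset?

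Let $\tau_\gamma(s)=s/(1+\gamma s)$. Let $\bar\tau_\gamma$ and $V_\gamma$ be the mean and variance (with divisor $d$) of $\tau_\gamma(a_1),\dots,\tau_\gamma(a_d)$.

**Theorem 1.**

*(a) In model (1), $\ell$ has exactly one mode for every dataset if and only if*

$$2\{\bar\tau_\gamma-\tau_\gamma(\lambda_{i-1})\}\{\tau_\gamma(\lambda_i)-\bar\tau_\gamma\}\ \ge\ V_\gamma \tag{4}$$

*for all $\gamma>0$ and $1\le i\le r$ such that $\tau_\gamma(\lambda_{i-1})\le\bar\tau_\gamma<\tau_\gamma(\lambda_i)$.*

*(b) If $L\ge\delta$, as in every cluster design, this condition is equivalent to*

$$\tilde n+\delta\le 2\lambda_1. \tag{5}$$

By (3), condition (5) holds for a cluster design whenever $n_{\max}\le2n_{\min}-1$. Thus both likelihoods are unimodal if the largest cluster is less than twice the size of the smallest, for any number of clusters and any cluster-level covariates.

For ML, if two clusters of the smallest size have the same covariates, the exact condition is

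$$\frac{\sum_j n_j^2}{\sum_j n_j}\le 2n_{\min}-1. \tag{6}$$

Without such a pair, (6) is still sufficient.

## 3.2 How many modes can a given imbalance produce?

Let $0<\nu_1<\dots<\nu_m<1$ be the zeros of $P_m(2x-1)$, where $P_m$ is the Legendre polynomial of degree $m\ge1$. Define

$$R_m=1/\nu_1.$$

The zeros of successive Legendre polynomials interlace, so $R_1<R_2<\cdots$.

**Theorem 2.**

*(a) In model (1), if $\ell$ has at least $m+1$ modes for some dataset, then $U>R_m(L-\delta)$. For a cluster design this implies*

$$n_{\max}>R_m(n_{\min}-1).$$

*(b) For every $R>R_m$ there is a cluster design with $n_{\max}\le R(n_{\min}-1)$, and a non-empty open set of datasets, for which both likelihoods have at least $m+1$ modes. The design may be taken to have either a common mean or two arms.*

*Consequently, for $R>1$, the largest number of modes over all cluster designs with $n_{\max}\le R(n_{\min}-1)$ and all datasets is exactly*

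$$1+\#\{m\ge1:R_m<R\}. \tag{7}$$

The first values are given in Table 1. To obtain the growth rate, write $\nu_1=\sin^2(\theta_m/2)$, where $\theta_m$ is the smallest positive zero of $P_m(\cos\theta)$. It is classical that $\theta_m<j_0/(m+\tfrac12)$ and $m\theta_m\to j_0$, where $j_0=2.4048\ldots$ is the first positive zero of the Bessel function $J_0$ [13, sections 6.3 and 8.1]. Hence (7) is less than $(1+j_0\sqrt R)/2$, and is asymptotic to $j_0\sqrt R/2$.

## 3.3 How many modes can a given number of clusters produce?

**Theorem 3.**

*(a) In model (1), $\ell$ has at most $2r$ positive stationary points and at most $r+1$ modes. If $U=\lambda_r$, as is always the case for REML, these bounds improve to $2r-1$ and $r$.*

*(b) Over all one-way designs with a common mean and $M\ge2$ clusters, and all datasets, the largest number of positive stationary points is $2M-2$ for ML and $2M-3$ for REML. The largest number of modes is $M$ for ML and $M-1$ for REML. These values are attained with distinct cluster sizes on an open set of datasets.*

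In particular, all $2M-3$ complex solutions of the REML equations counted in [6] can be real and have positive variance components.

## 3.4 Random-effects meta-analysis

In meta-analysis and meta-regression, independent study estimates have means $X\beta$ and variances $v_j+\gamma$, where the $v_j>0$ are known; see [14] for the likelihood equations. We assume that there are more studies than regression coefficients.

**Corollary 4.** *If $v_{\max}/v_{\min}<R_m$, the likelihood and the restricted likelihood each have at most $m$ modes. For every $R>R_m$ there is a meta-analysis with $v_{\max}/v_{\min}\le R$ in which both have at least $m+1$ modes.*

# 4. Application to example designs

The following constructed examples all use ML.

## 4.1 Checking a design

Suppose that one arm of a trial contains two clusters of size 10, and that the other $J$ clusters in the trial have size 20. Then $\tilde n=20-10/(J+1)$. By (6), the likelihood is unimodal for every dataset exactly when $J\le9$. Adding clusters can therefore remove the guarantee.

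## 4.2 Difference between modes

Consider a trial with one cluster of size 100 and four clusters of size 5 in each arm. Suppose that the within-cluster sum of squares is 230 and the cluster means are as follows:

- control: $0$ in the large cluster and $-1,-1,1,1$ in the small clusters;
- intervention: $-0.1$ in the large cluster and $-0.8,-0.8,1.2,1.2$ in the small clusters.

Then

$$Q(\gamma)=230+\frac{40}{1+5\gamma}+\frac{1.5}{1+125\gamma/6}.$$

The values of $N\ell'$ at $\gamma=0,\ 0.2,\ 1$ are approximately $-35.6,\ 19.5,\ -2.9$. There is a mode at $\gamma=0$ and a higher one near $\gamma=0.56$. Cluster means receive weights $n_j/(1+\gamma n_j)$, so the two modes give treatment effect estimates of opposite sign, $-0.05$ and about $0.12$.

For three modes, take a common mean and six clusters: two of size 2 with means $\pm2.5$, two of size 100 with means $\pm0.25$, and two of size 2000 with mean 0. With a within-cluster sum of squares of 4200, the signs of $\ell'$ at $\gamma=0,\ 0.01,\ 0.05,\ 0.5,\ 2$ are $-,+,-,+,-$.

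# 5. Discussion

Condition (5) uses only the cluster sizes and covariates, so it can be checked before any outcomes are seen. When it holds, every local maximum is the global maximum. When it fails, some dataset has a strict local minimum between two modes. This persists under small changes to the data, so multimodality then has positive probability at every parameter value.

The results concern what is possible, and that probability may be small. On the other hand, a large number of clusters is no guarantee of unimodality for observed data. Duplicating every cluster changes the ML version of (2) only by a constant.

Some questions remain. Theorems 2 and 3 give exact maxima over classes of designs. For an individual design that fails the condition of Theorem 1, they bound the number of modes but need not determine it. The bound in terms of $n_{\max}/(n_{\min}-1)$ is uninformative when some cluster has size one, although Theorems 1 and 3 still apply. We have not considered additional variance components or non-Gaussian outcomes.

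# 6. Conclusions

For a random-intercept model with cluster-level covariates, one inequality decides whether the likelihood can have several maxima. This cannot happen unless cluster sizes differ by a factor of at least two. Beyond that point, the possible number of maxima grows as the square root of the imbalance, with thresholds given by Legendre polynomials.

# 7. Appendix

The proofs use several classical devices. Examining curvature at stationary points is a standard route to uniqueness [15]. The representation by interlacing zeros and poles in section 7.2 belongs to the Markov–Krein theory of moments [16]. The test polynomial in section 7.3 is of the kind used to bound quadrature nodes [13, 17]. Counting sign changes under a Laplace transform was used for a different likelihood by Levin and Reeds [18].

## 7.1 Proof of Theorem 1

We drop the subscript $\gamma$ where no confusion can arise. Define probabilities

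$$\pi_i=\frac{q_i}{(1+\gamma\lambda_i)Q(\gamma)},$$

and let $T$ take the value $\tau(\lambda_i)$ with probability $\pi_i$. For fixed $\gamma$, every probability vector with $\pi_0>0$ arises from a dataset.

Since $Q'=-Q\,E(T)$ and $Q''=2Q\,E(T^2)$, we have

$$\ell'=E(T)-\bar\tau,\qquad \ell''=-2E(T^2)+\{E(T)\}^2+V+\bar\tau^2.$$

At a stationary point, therefore,

$$E(T)=\bar\tau,\qquad \ell''=V-2\operatorname{Var}(T). \tag{8}$$

*Sufficiency in (a).* Assume the condition, and consider a positive stationary point for any dataset. As $\pi_0>0$, we have $0<\bar\tau<\tau(\lambda_r)$. So there is an $i$ with $\tau(\lambda_{i-1})\le\bar\tau<\tau(\lambda_i)$.

The variable $T$ takes no value strictly between $\tau(\lambda_{i-1})$ and $\tau(\lambda_i)$. Hence $E[\{T-\tau(\lambda_{i-1})\}\{T-\tau(\lambda_i)\}]\ge0$, which is the same as

$$\operatorname{Var}(T)\ge\{\bar\tau-\tau(\lambda_{i-1})\}\{\tau(\lambda_i)-\bar\tau\}. \tag{9}$$

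By (4) and (8), $\ell''\le0$ at every positive stationary point of every dataset.

It remains to exclude degenerate minima. Suppose that some dataset has a local minimum at $\gamma_0>0$. The rational function

$$g(\gamma)=\frac{Q\ell'}{\bar\tau}=-q_0+\sum_{i=1}^r\frac{q_i\{\tau(\lambda_i)-\bar\tau\}}{(1+\gamma\lambda_i)\bar\tau}$$

vanishes at $\gamma_0$ and is positive just to its right. So there is a $\gamma_1>\gamma_0$ with $g(\gamma_1)>0$ and $g'(\gamma_1)>0$. Increasing $q_0$ by $g(\gamma_1)$ gives a dataset with $\ell'(\gamma_1)=0$ and $\ell''(\gamma_1)>0$, which is a contradiction. Thus there is no local minimum in $(0,\infty)$, and there is exactly one mode.

*Necessity in (a).* Suppose that (4) fails for some admissible $\gamma$ and $i$. The distribution on $\{\tau(\lambda_{i-1}),\tau(\lambda_i)\}$ with mean $\bar\tau$ gives equality in (9), so its variance is less than $V/2$.

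Mix it with a small amount of the distribution on $\{0,\tau(\lambda_r)\}$ that has the same mean. The mixture has $\pi_0>0$, mean $\bar\tau$ and variance less than $V/2$. By (8), the corresponding dataset has a strict local minimum at $\gamma$, and hence at least two modes.

*Part (b).* For $\gamma>0$ the function $\tau$ is strictly concave, and the $a_j$ are not all equal. Thus $\bar\tau<\tau(\delta)\le\tau(\lambda_1)$, and only $i=1$ occurs in (4).

Let $\tilde E$ denote the average over $a=a_j$ with weights proportional to $a_j$, and put $e=1/(1+\gamma a)$. Then

$$\bar\tau=\delta\tilde E(e),\qquad V+\bar\tau^2=\delta\tilde E(ae^2),\qquad \tilde E(a)=\tilde n.$$

After division by $\delta$, condition (4) becomes

$$D(\gamma):=2\tau(\lambda_1)\tilde E(e)-\tilde E(ae^2)-\delta\{\tilde E(e)\}^2\ge0.$$

Letting $\gamma\to0$ shows that (5) is necessary.

Conversely, assume (5). Using $\{\tilde E(e)\}^2\le\tilde E(e^2)$ and $e=e^2(1+\gamma a)$, we obtain

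$$
\begin{aligned}
(1+\gamma\lambda_1)D(\gamma)&\ge\tilde E\big[e^2\{2\lambda_1-a-\delta+\gamma\lambda_1(a-\delta)\}\big]\\
&\ge\tilde E\big[e^2(2\lambda_1-a-\delta)\big]\\
&\ge\tilde E(e^2)\,(2\lambda_1-\tilde n-\delta)\ \ge\ 0.
\end{aligned}
$$

The second line holds because $\tilde E$ gives weight only to values $a\ge L\ge\delta$. The third holds because two decreasing functions of $a$ have non-negative covariance. ∎

## 7.2 A representation of the score

If $q_1=\dots=q_r=0$, then $\ell'<0$ everywhere and the upper bounds in Theorems 2 and 3 are immediate. Otherwise, let $b_1<\dots<b_k$ be the positive $\lambda_i$ with $q_i>0$.

The function $\sum_i q_i/(s-\lambda_i)$ has poles at $0,b_1,\dots,b_k$, and decreases from $+\infty$ to $-\infty$ between consecutive poles. Its numerator has degree $k$, so its zeros are $z_1,\dots,z_k$ with

$$0<z_1<b_1<z_2<\dots<z_k<b_k\le U.$$

Multiplying by $s$ and substituting $s=-1/\gamma$ gives

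$$Q(\gamma)=Q(0)\prod_{i=1}^k\frac{1+\gamma z_i}{1+\gamma b_i}.$$

Differentiating (2) now yields

$$\ell'(\gamma)=\sum_{i=1}^k\{\tau_\gamma(b_i)-\tau_\gamma(z_i)\}-\frac1d\sum_{j=1}^d\tau_\gamma(a_j). \tag{10}$$

## 7.3 Proof of Theorem 2(a)

If there are $m+1$ modes, there are stationary points $0<\gamma_1<\dots<\gamma_{2m}$. Write $s^*=\tau_{\gamma_1}(s)$ and $c_h=\gamma_h-\gamma_1$. Then

$$\tau_{\gamma_h}(s)=\frac{s^*}{1+c_hs^*}.$$

By (10), the identity

$$\sum_{i=1}^k\{H(b_i^*)-H(z_i^*)\}=\frac1d\sum_{j=1}^dH(a_j^*) \tag{11}$$

holds for each function $H(v)=v/(1+c_hv)$, and so for their linear combinations. We have $c_1=0$, while $c_2,\dots,c_{2m}$ are distinct and positive. By partial fractions, (11) therefore holds for every function

$$H(v)=\frac{H_0(v)}{\prod_{h=2}^{2m}(1+c_hv)}$$

in which $H_0$ is a polynomial of degree at most $2m$ with $H_0(0)=0$.

We choose

$$H_0(v)=\int_0^{v/U^*}(x-\nu_1)\prod_{i=2}^m(x-\nu_i)^2\,dx.$$

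The integrand is $P_m(2x-1)$ times a polynomial of degree $m-1$, so $H_0(U^*)=0$ by orthogonality. Moreover, $H_0$ decreases on $[0,\nu_1U^*]$ and strictly increases on $[\nu_1U^*,U^*]$. Hence $H_0\le0$, and so $H\le0$, on $[0,U^*]$.

On $[\nu_1U^*,U^*]$, the function $-H$ is the product of a non-negative strictly decreasing function and a positive decreasing function. So $H$ is strictly increasing on that interval.

If $z_1^*\ge\nu_1U^*$, the left side of (11) would be positive and the right side non-positive. Therefore

$$z_1^*<\nu_1U^*. \tag{12}$$

Next, (10) at $\gamma_1$ gives $b_1^*-z_1^*\le d^{-1}\sum_ja_j^*$. Since $b_1\ge L$ and every positive $a_j$ is at least $L$,

$$z_1^*\ge\frac{L}{1+\gamma_1L}-\frac{\delta}{1+\gamma_1L},\qquad U^*\le\frac{U}{1+\gamma_1L}.$$

Substituting in (12) gives $L-\delta<\nu_1U$, as required. The statement for cluster designs follows from (3). ∎

## 7.4 Proof of Theorem 2(b)

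*A limiting score with $2m$ zeros.* The Gauss–Legendre rule has weights $\omega_i>0$ satisfying $\sum_i\omega_i\nu_i^h=1/(h+1)$ for $0\le h\le2m-1$ [13, section 3.4]. For $(x,w)$ near $(\nu,\omega)$, define

$$\psi(t)=\sum_{i=1}^m\frac{w_i}{(1+tx_i)^2}-\frac1{1+t}.$$

The coefficient of $t^h$ in its Taylor series at zero is

$$(-1)^h\Big\{(h+1)\sum_iw_ix_i^h-1\Big\}.$$

The first $2m$ coefficients vanish at $(\nu,\omega)$. Their Jacobian with respect to $(x,w)$ is non-singular there. Indeed, a linear dependence among its rows would give a non-zero polynomial of degree at most $2m-1$ with a double zero at each $\nu_i$.

Consider the divided differences

$$\psi[\varepsilon,2\varepsilon,\dots,(h+1)\varepsilon],\qquad 0\le h\le2m-1.$$

They extend smoothly in $(\varepsilon,x,w)$ to $\varepsilon=0$, where they equal the Taylor coefficients above. By the implicit function theorem, for small $\varepsilon>0$ there is a point $(x,w)$ close to $(\nu,\omega)$ at which they all vanish. We fix $\varepsilon$ small enough that

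$$w_i>0,\qquad 1/R<x_1<\dots<x_m<1.$$

Now $\psi$ vanishes at $\varepsilon,2\varepsilon,\dots,2m\varepsilon$. Its numerator has degree at most $2m$, and $\psi(t)\sim-1/t$ as $t\to\infty$. These are therefore its only zeros, and they are simple. At the points $t_h=(h+\tfrac12)\varepsilon$, for $0\le h\le2m$, the signs of $\psi$ are $-,+,-,\dots,+,-$.

*The design and data.* For a large integer $n$, take $n$ clusters of size $n$, together with two clusters of size $s_i=\lfloor nx_i\rfloor$ for each $i=1,\dots,m$. If there are two arms, put the two clusters of size $s_i$ in the same arm, and divide the clusters of size $n$ between the arms. Then $n_{\max}/(n_{\min}-1)\to1/x_1<R$.

By section 2.3, each $s_i$ is an eigenvalue of $B'KB$. Choose a dataset with $q_0=1$, with squared projection $w_i/s_i$ at the eigenvalue $s_i$, and with all other projections zero. For fixed $t$, as $n\to\infty$,

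$$Q(t/n)\to1,\qquad -Q'(t/n)\to\sum_{i=1}^m\frac{w_i}{(1+tx_i)^2}.$$

The proportion of individuals in clusters of size $n$ tends to one. For ML, this gives $\bar\tau_{t/n}\to1/(1+t)$. For REML, eigenvalue interlacing shows that $\sum_j\tau_{t/n}(a_j)$ differs from its ML value by at most $pn$. Since $d\sim n^2$, the limit is the same.

Thus $\ell'(t/n)\to\psi(t)$ for both likelihoods. For large $n$, the signs of $\ell'$ at $t_0/n,\dots,t_{2m}/n$ are $-,+,\dots,+,-$. There is then a mode in $[0,t_0/n)$, and one in each interval $(t_{2h-1}/n,\ t_{2h}/n)$ for $1\le h\le m$. The signs persist on a neighbourhood of the dataset.

Formula (7) follows from parts (a) and (b), together with the fact that balanced designs with large clusters satisfy the constraint for any $R>1$. ∎

## 7.5 Proof of Theorem 3

*Part (a).* Let $\xi$ be the indicator function of $\bigcup_i(z_i,b_i)$, and let $u(s)=\#\{j:a_j>s\}/d$. Equation (10) can be written as

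$$\ell'(\gamma)=\int_0^U\frac{\xi(s)-u(s)}{(1+\gamma s)^2}\,ds
=\frac1{\gamma^2}\int_0^\infty e^{-t/\gamma}\,t\left[\int_0^Ue^{-ts}\{\xi(s)-u(s)\}\,ds\right]dt.$$

On $(0,U)$ we have $0<u<1$. So $\xi-u$ has $2k-1$ sign changes if $b_k=U$, and $2k$ otherwise. This number is at most $2r$. If $U=\lambda_r$ it is at most $2r-1$, because then either $b_k=U$ or $k\le r-1$.

The Laplace transform of a non-zero piecewise continuous function has no more real zeros in its region of convergence than the function has sign changes [19, Part V, Problem 80]. Applying this twice bounds the number of positive stationary points. The bounds on modes follow from section 2.2.

*Part (b).* The upper bounds follow from part (a), since $r\le M-1$.

To attain them, take $n_j=A^{2j}$ for $j=1,\dots,M$, where $A$ is a large integer. The positive eigenvalues of $B'KB$ are those of $\operatorname{diag}(n_j)$ compressed to the orthogonal complement of $(\sqrt{n_1},\dots,\sqrt{n_M})'$. They are the roots $\lambda_i\in(n_i,n_{i+1})$, for $1\le i\le M-1$, of

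$$\sum_j\frac{n_j}{n_j-\lambda}=0.$$

At such a root,

$$\frac{\sum_{j\le i}n_j}{\lambda_i-n_i}\ \ge\ \sum_{j\le i}\frac{n_j}{\lambda_i-n_j}=\sum_{j>i}\frac{n_j}{n_j-\lambda_i}>1.$$

Hence $A^{2i}<\lambda_i<3A^{2i}$.

Choose $q_0=N$ and $q_1=\dots=q_{M-1}=8M$. Then

$$d\,\gamma\,\ell'(\gamma)=\frac{8Md}{Q(\gamma)}\sum_{i=1}^{M-1}\frac{\gamma\lambda_i}{(1+\gamma\lambda_i)^2}-\sum_j\frac{\gamma a_j}{1+\gamma a_j}, \tag{13}$$

and $d/Q(\gamma)\to1$ uniformly in $\gamma$ as $A\to\infty$. We evaluate (13) at two sets of points.

1. At $\gamma=1/\lambda_i$, the first term is at least $2M\{1+o(1)\}$ and the subtracted sum is less than $M$. So $\ell'>0$ for large $A$.
2. At $\gamma=A^{-(2h+1)}$, with $h$ a non-negative integer, each $\gamma\lambda_i$ is at most $3/A$ or at least $A$. The first term therefore tends to zero. The subtracted sum is at least $\gamma U/(1+\gamma U)$, which tends to one for $h\le M-1$ under ML and for $h\le M-2$ under REML. For these $h$, we have $\ell'<0$ for large $A$.

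The two sets of points alternate. This gives $2M-2$ sign changes for ML and $2M-3$ for REML, with a negative sign at the largest point. In both cases there are $M-1$ positive modes. For ML the sign at the smallest point is also negative, which gives one more mode to its left. The signs persist on a neighbourhood of the dataset. ∎

## 7.6 Proof of Corollary 4

Divide each study estimate by $\sqrt{v_j}$. This gives a model of the form (1) with $K=\operatorname{diag}(1/v_j)$, except that $\sigma^2=1$ is known and there is no zero eigenvalue. Up to a constant, twice the profile log-likelihood is

$$\ell_\infty(\gamma)=-\sum_{i\ge1}\frac{q_i}{1+\gamma\lambda_i}-\sum_j\log(1+\gamma a_j),$$

where all the $\lambda_i$ and $a_j$ lie in $[1/v_{\max},1/v_{\min}]$.

Append $J$ observations with zero rows in $X$, zero rows and columns in $K$, and sum of squares $J$, and treat $\sigma^2$ as unknown. The enlarged model satisfies the assumptions of section 2.1, with $q_0=J$. As $J\to\infty$, we have $\delta\to0$ and $J\ell'\to\ell_\infty'$ pointwise.

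Suppose that $\ell_\infty$ has $m+1$ modes. Its derivative then changes from negative to positive at least $m$ times, and so does $\ell'$ for large $J$. Theorem 2(a) gives

$$1/v_{\min}>R_m(1/v_{\max}-\delta).$$

Letting $J\to\infty$ yields $v_{\max}/v_{\min}\ge R_m$.

For sharpness, take $(x,w)$ from section 7.4 and a common mean. Use $J$ studies with variance 1 and two studies with variance $1/x_i$ for each $i$. The variance ratio is $1/x_1<R$. Choose squared projection $Jw_i/x_i$ at the eigenvalue $x_i$, and zero elsewhere. Then $\ell_\infty'/J\to\psi$ for ML, and by interlacing also for REML. As in section 7.4, there are at least $m+1$ modes for large $J$. ∎

**Table 1 – Largest possible number of modes over cluster designs with $n_{\max}\le R(n_{\min}-1)$.** The values are the same for ML and REML.

| Range of $R$ | Largest number of modes |
|---|---|
| $1<R\le2$ | 1 |
| $2<R\le3+\sqrt3\approx4.73$ | 2 |
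| $3+\sqrt3<R\le5+\sqrt{15}\approx8.87$ | 3 |
| $5+\sqrt{15}<R\le R_4\approx14.40$ | 4 |
| $R_4<R\le R_5\approx21.32$ | 5 |
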